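# Nonlinearly stable self-acceleration in a quasidilaton massive gravity with two degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a theory of massive gravity that keeps the Minkowski fiducial metric and the quasidilaton global symmetry but propagates only two massive tensor modes. Starting from the precursor of the minimal quasidilaton theory, we turn the quasidilaton into a cuscuton. We then add to the Hamiltonian a constraint on the mean curvature and a harmonicity constraint on the Stückelberg fields. The Dirac matrix is shown to be invertible in a neighborhood of the self-accelerating de Sitter solution, and this solution is proved to be stable under the full nonlinear equations. If two explicit squared masses are positive, every small Sobolev perturbation, with no symmetry assumed, exists for all future time, decays exponentially and gives a future causally geodesically complete spacetime. In a simple model without a cosmological constant, both conditions hold for all values of the parameters. Newton's law is recovered at short distances without screening.

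## I. Introduction

A small graviton mass can accelerate the expansion of the universe without a cosmological constant. A self-accelerating solution is useful only if nearby solutions stay close to it, and in massive gravity this has been hard to achieve. The de Rham–Gabadadze–Tolley (dRGT) theory [1] is free of the Boulware–Deser ghost, but its self-accelerating cosmologies have an instability that appears only at nonlinear order [2]. Linear stability is therefore not a safe guide in this subject.

Two of the proposed remedies concern us here. The quasidilaton [3] is a scalar whose shifts are tied to rescalings of the Stückelberg fields. The minimal theory of massive gravity (MTMG) [4] gives up Lorentz invariance and removes all but the tensor modes by constraints. De Felice, Mukohyama and Oliosi combined the two in the minimal quasidilaton theory [5], which has three degrees of freedom and a linearly stable self-accelerating de Sitter solution. They later added Horndeski terms to screen the scalar [6], and found that the effective gravitational constant generally differs from Newton's [7]. The MTMG has been extended to general potentials [8], and Lorentz-invariant quasidilaton models with more modes continue to be studied [9, 10].

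The stability analyses in [4–10] are all linear. On the nonlinear side, Kozuszek and Wiseman established strong hyperbolicity of the minimal dRGT model near Minkowski spacetime [11], which is a statement local in time. We know of no counterpart, for a quasidilaton theory or for the MTMG, of the de Sitter stability theorems of general relativity [12, 13].

In this paper we obtain such a theorem, and lower the number of degrees of freedom from three to two, by combining two ideas. The first is to give the quasidilaton the dynamics of a cuscuton [14]. The second is to model the additional constraints on the gauge of Andersson and Moncrief [15], in which the Einstein equations form an elliptic–hyperbolic system (see [16] for a positive cosmological constant). Adding gauge-like conditions to a Hamiltonian is familiar from minimally modified gravity [17, 18]. Because of the mass term they are not gauge choices here, and their multipliers act on the metric.

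The resulting theory has the symmetry of [5] and admits its potentials, but it has different constraints. We make no claim about the nonlinear stability of the three-mode theory itself.

Sections II–IV give the precursor, the Hamiltonian and the Lagrangian. Section V contains the principal results, namely the count of degrees of freedom and the nonlinear stability theorem. Section VI treats the Newtonian limit. We set $M_{\rm P}=1$.

## II. Precursor theory

### A. Covariant action

The fields of [5] are the metric $g_{\mu\nu}$, the quasidilaton $\sigma$ and the Stückelberg fields $\phi^0,\phi^I$ ($I=1,2,3$). Besides translations of these four fields and rotations of the $\phi^I$, the theory is invariant under
$$\sigma\to\sigma+\sigma_0,\qquad \phi^0\to e^{-(1+\alpha)\sigma_0}\phi^0,\qquad \phi^I\to e^{-\sigma_0}\phi^I. \tag{1}$$
Let $n^\mu$ be the future unit normal to the level sets of $\phi^0$, and let $|\partial\phi|=\sqrt{-(\partial\phi)^2}$. Let $\mathbb X$ be the positive square root of the matrix $e^{2\sigma}(g^{\mu\nu}+n^\mu n^\nu)\partial_\mu\phi^I\partial_\nu\phi^J$. The precursor action of [5] can be written as
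$$\int d^4x\sqrt{-g}\Big[\tfrac12\mathcal R-\tfrac\omega2(\partial\sigma)^2-U(\mathbb X)-e^{(1+\alpha)\sigma}|\partial\phi^0|\,W_0(\mathbb X)\Big], \tag{2}$$
$$U=\tfrac{m^2}{2}(c_4+c_3e_1+c_2e_2+c_1e_3),\qquad W_0=\tfrac{m^2}{2}(c_3+c_2e_1+c_1e_2+c_0e_3), \tag{3}$$
where the $e_n$ are the elementary symmetric polynomials of $\mathbb X$. The coefficient $c_4$ is the cosmological constant.

We set $\omega=0$ and tie $\phi^0$ to the quasidilaton by
$$d\phi^0=b\,e^{-(1+\alpha)\sigma}d\sigma,\qquad b>0. \tag{4}$$
This relation respects (1) and the shifts of $\phi^0$. With $W=bW_0$ our precursor is
$$S_{\rm pre}=\int d^4x\sqrt{-g}\,\Big[\tfrac12\mathcal R-U(\mathbb X)-|\partial\sigma|\,W(\mathbb X)\Big]. \tag{5}$$
A constant term in $W$ is the cuscuton kinetic term. As in [8], we allow $U$ and $W$ to be arbitrary rotation-invariant analytic functions of $\mathbb X$.

### B. Unitary gauge

We choose $\sigma=t$ and $\phi^I=x^I\in\mathbb R^3$, and denote the lapse, shift and spatial metric by $N$, $\beta^i$ and $\gamma_{ij}$. Then $\mathbb X=e^t\sqrt{\gamma^{-1}}$ and $|\partial\sigma|=1/N$. In this gauge (5) is a precursor of the type considered in [8], with fiducial scale factor $e^t$.

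Define $u=\frac13\ln\det\mathbb X$ and $X=e^u$. For an invariant function $f$ we write $f^i{}_j=(\mathbb X\,\partial f/\partial\mathbb X)^i{}_j$. On isotropic configurations $\mathbb X=X\mathbb 1$, the function depends only on $u$, a prime denotes $d/du$, and $f^i{}_j=\frac13f'\delta^i_j$. We also define $f_T$ and $w$ by
$$f(Xe^{\Sigma})=f+\tfrac12f_T\operatorname{tr}\Sigma^2+O(\Sigma^3)\quad(\operatorname{tr}\Sigma=0),\qquad w=W-\tfrac13W'. \tag{6}$$

We parametrize the momentum conjugate to $\gamma_{ij}$ as $\pi^{ij}=\frac12\sqrt\gamma(K^{ij}-K\gamma^{ij})$. The lapse and shift impose the vanishing of
$$E=\tfrac12\big(K^i{}_jK^j{}_i-K^2-R\big)+U,\qquad M_i=\mathcal D_jK^j{}_i-\mathcal D_iK, \tag{7}$$
where $R$ and $\mathcal D_i$ are the scalar curvature and the covariant derivative of $\gamma_{ij}$.

## III. Hamiltonian of the two-mode theory

### A. Constraints and equations of motion

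On isotropic configurations, the precursor preserves $E=0$ only if $wK=U'$. We therefore fix an analytic function $F(u)$ with
$$U'=wF, \tag{8}$$
and define the additional constraints as
$$Q=K-F(u),\qquad \Gamma^i=\gamma^{jk}\Gamma^i_{jk}=-\frac{1}{\sqrt\gamma}\,\partial_j(\sqrt\gamma\,\gamma^{ij}). \tag{9}$$
The condition $\Gamma^i=0$ says that the $\phi^I$ are harmonic on each slice. The theory is defined by
$$H_{\rm tot}=\int d^3x\sqrt\gamma\,\big[NE-\beta^iM_i+W+\lambda Q+e^{2t}\ell_i\Gamma^i\big], \tag{10}$$
with Lagrange multipliers $N,\beta^i,\lambda,\ell_i$.

Let $\hat\partial=\partial_t-\mathcal L_\beta$. On the constraint surface, Hamilton's equations are
$$\hat\partial\gamma_{ij}=2NK_{ij}-\lambda\gamma_{ij}, \tag{11}$$
$$\hat\partial K^i{}_j=\mathcal D^i\mathcal D_jN-N\big(\hat R^i{}_j+KK^i{}_j\big)+S^i{}_j-\tfrac12(S-NU)\delta^i_j+\tfrac32\lambda K^i{}_j, \tag{12}$$
where $S=S^i{}_i$ and
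$$\begin{aligned}S^i{}_j={}&N(U^i{}_j-U\delta^i_j)+W^i{}_j-W\delta^i_j-\lambda\big(\tfrac13F'-F\big)\delta^i_j\\&+e^{2t}\big[\gamma^{ik}(\partial_k\ell_j+\partial_j\ell_k)-\delta^i_j\gamma^{kl}\partial_k\ell_l\big].\end{aligned} \tag{13}$$
These are the usual ADM equations with two additions. The stress $S^{ij}$ is $-2/\sqrt\gamma$ times the metric variation of $\int\sqrt\gamma\,(NU+W-\lambda F+e^{2t}\gamma^{ij}\partial_j\ell_i)$. The term $\lambda\sqrt\gamma K=-\lambda\gamma_{ij}\pi^{ij}$ rescales $\gamma_{ij}$ at fixed $\pi^i{}_j$, and gives the last terms of (11) and (12).

We have also replaced $R_{ij}$ by
$$\hat R_{ij}=R_{ij}-\mathcal D_{(i}\Gamma_{j)}=-\tfrac12\gamma^{kl}\partial_k\partial_l\gamma_{ij}+(\text{terms quadratic in }\partial\gamma).$$
This changes nothing on the constraint surface. We use (11) and (12), as written, off that surface as well.

### B. Consistency conditions

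Any invariant function of $\mathbb X$ obeys $\hat\partial f=f^i{}_j\Theta^j{}_i$, where
$$\Theta^i{}_j=\big(1+\tfrac12\lambda\big)\delta^i_j-NK^i{}_j-\tfrac12(\partial_i\beta^j+\partial_j\beta^i). \tag{14}$$
In Appendix A we show that (11) and (12) imply, for arbitrary multipliers and with $\Pi^{ij}=K^{ij}-K\gamma^{ij}$,
$$\begin{aligned}
\hat\partial E&=\mathcal A_E-N\mathcal D_iM^i-2M^i\mathcal D_iN+N\Pi^{ij}\mathcal D_i\Gamma_j+(\lambda-2NK)E,\\
\hat\partial M_i&=\mathcal A^M_i-N\mathcal D_iE-2E\mathcal D_iN+\big(\tfrac32\lambda-NK\big)M_i+\mathcal D^j\big[N(\mathcal D_{(i}\Gamma_{j)}-\gamma_{ij}\mathcal D_k\Gamma^k)\big],\\
\hat\partial Q&=\mathcal A_Q+N(2E+\mathcal D_i\Gamma^i),\\
\hat\partial\Gamma^i&=\mathcal A_\Gamma^i+N(2M^i+\mathcal D^iQ)+\lambda\Gamma^i,
\end{aligned} \tag{15}$$
where
$$\begin{aligned}
\mathcal A_E&=-\mathcal D^2\lambda+\lambda\big(K^i{}_jK^j{}_i-K^2-U\big)+K^i{}_jS^j{}_i+NKU+U^i{}_j\Theta^j{}_i,\\
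\mathcal A^M_i&=\mathcal D_jS^j{}_i+U\mathcal D_iN-K\mathcal D_i\lambda,\\
\mathcal A_Q&=\mathcal D^2N-NK^i{}_jK^j{}_i-\tfrac12(NU+S)+\tfrac32\lambda K-\tfrac13F'\Theta^i{}_i,\\
\mathcal A^i_\Gamma&=\gamma^{jk}\partial_j\partial_k\beta^i-2NK^{jk}\Gamma^i_{jk}+(2K^{ij}-K\gamma^{ij})\partial_jN+N\mathcal D^iF+\tfrac12\mathcal D^i\lambda.
\end{aligned} \tag{16}$$

The consistency conditions are the eight equations $\mathcal A=0$. They are affine in the multipliers. On the constraint surface their linear part is the Dirac matrix, up to normalization of its rows and columns. Wherever it is invertible, the eight constraints are second class and there are no others, leaving $(12-8)/2=2$ degrees of freedom. We prove invertibility in Sec. V C.

## IV. Lagrangian of the two-mode theory

By (11), the extrinsic curvature of the slices is $K_{ij}-\frac12\chi\gamma_{ij}$, with $\chi=\lambda/N$. Eliminating $K_{ij}$ from the Legendre transform of (10) and restoring covariance gives
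$$\begin{aligned}S_{\rm tot}=S_{\rm pre}-\int d^4x\sqrt{-g}\,\Big[&\chi\big(\nabla_\mu n^\mu-F\big)+\tfrac34\chi^2\\&+e^{2\sigma}|\partial\sigma|\,(g^{\mu\nu}+n^\mu n^\nu)\,\partial_\mu\ell_I\,\partial_\nu\phi^I\Big],\end{aligned} \tag{17}$$
with $n_\mu=-\partial_\mu\sigma/|\partial\sigma|$. The action is local and has no explicit coordinate dependence. It is invariant under (1), with $\chi$ fixed and $\ell_I\to e^{-\sigma_0}\ell_I$. The equations for $\sigma$ and $\phi^I$ follow from the others by diffeomorphism invariance. Matter is coupled minimally to $g_{\mu\nu}$.

## V. Self-accelerating de Sitter cosmology

### A. Attractor behavior

Take $\gamma_{ij}=a^2\delta_{ij}$, $\beta^i=\ell_i=0$ and $K=3H>0$, so that $X=e^t/a$. A perfect fluid adds $\rho$ to $U$ in (7) and in the explicit term $NU$ of (12), and adds $Np\,\delta^i_j$ to $S^i{}_j$. The constraints are $H=F/3$ and $3H^2=U+\rho$. Define
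$$\nu^2=2H\big(w-\tfrac23F'\big). \tag{18}$$

Equations (11) and (12) give $\dot a/a=NH-\lambda/2$ and
$$\dot K=-\tfrac32N(\rho+p)+\tfrac32w(1-NH)+\tfrac12\lambda F'.$$
We differentiate the two constraints, using $\dot u=1-\dot a/a$ and $\dot\rho=-3(\dot a/a)(\rho+p)$, and obtain
$$\nu^2(1-NH)=2NH(\rho+p),\qquad \lambda\,\big[\nu^2+2(\rho+p)\big]=0. \tag{19}$$

If $\nu^2>0$ and $\rho+p\geq0$, then $\lambda=0$, the lapse is positive and $H$ is the Hubble rate. Moreover $\rho=F^2/3-U$ satisfies $\rho'=-\frac32\nu^2$. Suppose that $\nu^2$ and $F$ are positive from the initial value of $u$ up to and including a root of $F^2=3U$. As ordinary matter dilutes, $u$ then increases monotonically to that root.

### B. de Sitter attractor solution

At the root, $X$ and $H$ are constant and $N=1/H$. The squared mass of the tensor modes will be found to be
$$\mu^2=U_T+HW_T. \tag{20}$$

For the potentials (3), Eq. (8) is solved by $F=3X/b$, and
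$$\mu^2=\tfrac12m^2X\big(c_1X^2+2c_2X+c_3\big),\qquad \nu^2=2\big(\mu^2-2H^2\big). \tag{21}$$
Both are positive exactly when $\mu^2>2H^2$, which is the Higuchi bound [19]. For example, $c_1>0$ and $c_2=c_3=c_4=0$ give a self-accelerating solution with $\mu^2=3H^2$.

A model that also has a standard early universe is
$$U=m^2\operatorname{tr}\mathbb X,\qquad W=\frac{m^2}{H_c}\Big(\tfrac12\operatorname{tr}\mathbb X-1\Big),\qquad m,\,H_c>0. \tag{22}$$
It contains no cosmological constant. For $X>1$ we have $w=m^2(X-1)/H_c>0$ and $F=3H_cX/(X-1)$. Thus $F'<0$ and $\nu^2>0$ throughout, and the Friedmann equation is
$$3H^2=\rho+\frac{3m^2H}{H-H_c}.$$
Starting from any density, the universe approaches the de Sitter solution with
$$H(H-H_c)=m^2,\qquad \mu^2=H^2\Big(1+\frac{H}{2H_c}\Big)>0. \tag{23}$$

### C. Number of physical degrees of freedom

We now work in vacuum and assume $\nu^2>0$. We rescale lengths and the $\phi^I$ so that $H=X=1$ on the de Sitter solution. There $F=U=3$ and $U'=3w$. Write
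$$\gamma_{ij}=e^{2t}q_{ij},\qquad q_{ij}=\delta_{ij}+h_{ij},\qquad K_{ij}=e^{2t}(q_{ij}+k_{ij}),\qquad N=1+\Phi, \tag{24}$$
and set $\epsilon=e^{-t}\le1$. The flat Laplacian is denoted by $\Delta$.

#### 1. Function spaces

Fix an integer $s\geq3$, and let $H^s$ be the Sobolev space on $\mathbb R^3$. We use the spaces $Y_r$ and $Z_r$ with norms
$$\|f\|_r=\|(1-\epsilon^2\Delta)^{r/2}f\|_{H^s},\qquad \|f\|_{Z_r}=\|(-\Delta)^{-1/2}f\|_r. \tag{25}$$
For $z=(h,k)$ and $y=(\Phi,\lambda,\beta,\ell)$, with $\beta,\ell\in L^6$, define
$$\|z\|=\|h\|_1+\|k\|_0,\qquad \|y\|=\|\Phi\|_2+\|\lambda\|_2+\|\partial\beta\|_1+\|\partial\ell\|_0.$$
Constants $C$ will be independent of $\epsilon$. Clearly $\|\epsilon\,\partial f\|_{r-1}\le C\|f\|_r$. Appendix B proves that
$$\begin{aligned}\|f_1f_2\|_r&\le C\|f_1\|_r\|f_2\|_r&&(r=0,1,2),\\ \|f_1\partial f_2\|_{Z_r}&\le C\|f_1\|_0\|f_2\|_r&&(r=0,1).\end{aligned} \tag{26}$$

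Every term of $M_i$, $e^{2t}\Gamma^i$, $\mathcal A^M_i$ and $e^{2t}\mathcal A^i_\Gamma$ has the form $({\rm const}+f_1)\,\partial f_2$ with $f_1\in Y_0$. Here $f_2\in Y_0$ for $M_i$ and $\mathcal A^M_i$, and $f_2\in Y_1$ for the other two. The curvature in $E$ is a sum of terms $\epsilon\,\partial(f(h)\,\epsilon\,\partial h)$ and terms quadratic in $\epsilon\,\partial h$. Finally, $\mathcal A_E$ and $\mathcal A_Q$ contain no curvature. By (26), the maps
$$z\mapsto(E,M_i,Q,e^{2t}\Gamma^i)\in Y_{-1}\times Z_0\times Y_0\times Z_1,$$
$$(z,y)\mapsto(\mathcal A_E,\mathcal A^M_i,\mathcal A_Q,e^{2t}\mathcal A_\Gamma^i)\in Y_0\times Z_0\times Y_0\times Z_1$$
are analytic near zero, with bounds uniform in $\epsilon$. Both vanish at zero.

#### 2. The constraint surface

At linear order $u=-h_{ii}/6$, and the four components of the first map are
$$\begin{aligned}
\delta E&=-2k_{ii}-\tfrac12\epsilon^2(\partial_i\partial_jh_{ij}-\Delta h_{ii})+3wu,&\qquad \delta M_i&=\partial_jk_{ij}-\partial_ik_{jj},\\
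\delta Q&=k_{ii}-F'u,& \delta\Gamma_i&=\partial_jh_{ij}-\tfrac12\partial_ih_{jj}.
\end{aligned} \tag{27}$$
They combine into
$$\delta E+2\,\delta Q+\tfrac12\epsilon^2\partial_i\delta\Gamma_i=\tfrac32\big(\nu^2-\epsilon^2\Delta\big)u. \tag{28}$$
Since $\nu^2>0$, this determines $u\in Y_1$. Then (27) determines $k_{ii}\in Y_0$, $\partial_jk_{ij}\in Z_0$ and $\partial_jh_{ij}\in Z_1$.

Decompose $z=z^{TT}+z^\perp$, where $z^{TT}$ is transverse and traceless. The traces and divergences determine $z^\perp$ through bounded Fourier multipliers. Hence (27) annihilates $z^{TT}$ and is an isomorphism on $z^\perp$, uniformly in $\epsilon$. By the implicit function theorem, the small solutions of the full constraints form an analytic graph over the pairs $z^{TT}$, with $\|z^\perp\|\le C\|z\|^2$.

#### 3. The Dirac matrix

At $z=0$, the four components of the second map are
$$\begin{aligned}
\mathcal A_E&=\big(\tfrac34\nu^2-\epsilon^2\Delta\big)\lambda-\partial_i\ell_i-w\,\partial_i\beta^i,\\
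\mathcal A^M_i&=\Delta\ell_i+\partial_i\big(w\Phi-\tfrac13F'\lambda\big),\\
\mathcal A_Q&=-\big(\tfrac34\nu^2-\epsilon^2\Delta\big)\Phi+\tfrac12\partial_i\ell_i+\tfrac13F'\partial_i\beta^i,\\
e^{2t}\mathcal A^i_\Gamma&=\Delta\beta^i+\partial_i\big(\tfrac12\lambda-\Phi\big).
\end{aligned} \tag{29}$$
As a check, this operator is antisymmetric under the pairing of multipliers with constraints in (10).

Let $d_M=\Delta^{-1}\partial_i\mathcal A^M_i$ and $d_\Gamma=\Delta^{-1}\partial_i(e^{2t}\mathcal A_\Gamma^i)$. Using $\frac12w-\frac13F'=\frac14\nu^2$, we find
$$\begin{aligned}(\nu^2-\epsilon^2\Delta)\lambda&=\mathcal A_E+d_M+w\,d_\Gamma,\\ (\nu^2-\epsilon^2\Delta)\Phi&=-\mathcal A_Q+\tfrac12d_M+\tfrac13F'd_\Gamma.\end{aligned} \tag{30}$$
These equations give $\lambda,\Phi\in Y_2$. The second and fourth lines of (29) then give $\partial\ell\in Y_0$ and $\partial\beta\in Y_1$. Thus (29) has a uniformly bounded inverse, and by a Neumann series the same holds for all $\|z\|\le\delta_0$, with $\delta_0$ independent of $\epsilon$.

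The Dirac matrix is therefore invertible on this whole neighborhood, and **the theory has exactly two degrees of freedom there**. The equations $\mathcal A=0$ have a unique solution $y(z)$, which is analytic in $z$.

The linearization of $y(z)$ at zero commutes with translations and rotations. It vanishes on $z^{TT}$, since no scalar or vector can be built linearly from a transverse traceless tensor in this way. On the constraint surface we thus have
$$\|z^\perp\|+\|y(z)\|\le C\|z\|^2. \tag{31}$$

### D. Nonlinear stability of the self-accelerating de Sitter attractor

Our main result is the following.

**Theorem.** *Assume $\nu^2>0$ and $\mu^2>0$. Let $s\geq4$ and*
$$0<\kappa<\kappa_*=\operatorname{Re}\Big(\tfrac32-\sqrt{\tfrac94-\mu^2/H^2}\Big).$$
*There are $\delta,C>0$ such that every solution $z(0)\in H^{s+1}\times H^s$ of the constraints with $\|z(0)\|\le\delta$ evolves into a solution of the vacuum field equations on $[0,\infty)\times\mathbb R^3$. The solution is unique among those with $z$ continuous in $H^{s+1}\times H^s$ and $\|y\|$ finite. It satisfies*
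$$\|z(t)\|\le Ce^{-\kappa t}\|z(0)\|,\qquad \|y(t)\|\le Ce^{-2\kappa t}\|z(0)\|^2, \tag{32}$$
*and the spacetime is future timelike and null geodesically complete.*

By Sec. V C, the admissible data are parametrized by arbitrary small transverse traceless pairs. By the symmetry (1), the choice of initial time is immaterial. We prove the theorem in four steps.

#### 1. Local existence

Substituting $y=y(z)$ into (11) and (12) gives the closed system
$$\begin{aligned}(\partial_t-\beta^l\partial_l)h&=2Nk+A(z),\\ (\partial_t-\beta^l\partial_l)k&=\tfrac12N\epsilon^2q^{lm}\partial_l\partial_mh+B(z).\end{aligned} \tag{33}$$
Here $A_{ij}=(2\Phi-\lambda)q_{ij}+q_{il}\partial_j\beta^l+q_{jl}\partial_i\beta^l$. The term $B$ is a polynomial in $k$, $\epsilon\partial h$, $\Phi$, $\epsilon\partial\Phi$, $\epsilon^2\partial^2\Phi$, $\lambda$, $\partial\beta$ and $\partial\ell$, with coefficients analytic in $h$. By (26), $A$ and $B$ are analytic maps into $Y_1$ and $Y_0$, respectively, uniformly in $\epsilon$. They vanish at $z=0$. No derivatives are therefore lost through the multipliers.

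For multi-indices $|J|\le s$ we use the standard commutator bounds
$$\begin{aligned}\|[\partial^J,f_1]f_2\|_{L^2}&\le C\|\partial f_1\|_{H^{s-1}}\|f_2\|_{H^{s-1}},\\ \|\partial[\partial^J,f_1]f_2\|_{L^2}&\le C\|\partial f_1\|_{H^s}\|f_2\|_{H^s}.\end{aligned} \tag{34}$$

Freeze $N,\beta,q,A,B$ along a curve $z(t)$ with $\|z\|\le\delta_0$ and $\partial_th$ bounded. Then (33) is a linear symmetric hyperbolic system for $(h,\partial h,k)$, with energy
$$\sum_{|J|\le s}\int d^3x\,\big(|\partial^Jh|^2+\epsilon^2q^{lm}\partial_l\partial^Jh\cdot\partial_m\partial^Jh+4|\partial^Jk|^2\big).$$
By (34) this energy obeys a linear Grönwall inequality. For data with $\|z\|\le\delta_0/C$, solving the linear system therefore maps such curves to themselves over a short time. The first line of (33) supplies the bound on $\partial_th$.

The difference of two iterates obeys the same system. Its sources are bounded, at level $s-1$, by the difference of the preceding iterates, because Sec. V C also applies at that level. The iteration thus contracts in the lower norm.

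This standard scheme [15, 20] gives a unique solution in $C(H^{s+1}\times H^s)\cap C^1(H^s\times H^{s-1})$. The time step is uniform on bounded ranges of $t$, so the solution continues as long as $\|z\|\le\delta_0/C$.

#### 2. Preservation of the constraints

Set $G=2E+\mathcal D_i\Gamma^i$ and $V_i=2M_i+\mathcal D_iQ$. With $\mathcal A=0$, Eq. (15) becomes
$$\begin{aligned}\hat\partial Q&=NG,&\qquad \hat\partial G&=N\mathcal D^2Q+\cdots,\\ \hat\partial\Gamma^i&=NV^i+\lambda\Gamma^i,& \hat\partial V_i&=N\mathcal D^2\Gamma_i+\cdots.\end{aligned} \tag{35}$$
Indeed, the terms $\mathcal D_iM^i$ cancel in $\hat\partial G$. The terms $\mathcal D_iE$ and $\mathcal D_i\mathcal D_j\Gamma^j$ cancel in $\hat\partial V_i$ after commuting two derivatives. The dots are linear and homogeneous in $Q,\mathcal DQ,G,\Gamma,\mathcal D\Gamma,V$, with coefficients bounded on finite time intervals.

One integration by parts shows that
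$$I=\int d^3x\sqrt\gamma\,\big(Q^2+|\mathcal DQ|^2+G^2+|\Gamma|^2+|\mathcal D\Gamma|^2+|V|^2\big)$$
obeys $\dot I\le C(t)I$. Since $I(0)=0$, all the constraints continue to vanish, and the solution of (33) solves the theory. Conversely, any solution of the theory has $\mathcal A=0$ by (15), and so solves (33). This proves uniqueness.

#### 3. Global existence and decay

On transverse traceless $z$, the multipliers and all traces are unperturbed at linear order, and $\mathbb X=\mathbb 1-h/2$. The linear part of $A$ then vanishes. That of $B$ comes only from $-NKK^i{}_j$ and $NU^i{}_j+W^i{}_j$, and equals $-3k-\frac12\mu^2h$, with $\mu^2$ given by (20). Together with (31), this gives on the constraint surface
$$\|A\|_1+\|B+3k+\tfrac12\mu^2h\|_0\le C\|z\|^2.$$

Let $v=2k+\kappa h$ and $\mu_\kappa^2=\mu^2-\kappa(3-\kappa)$, which is positive because $\kappa<\kappa_*$. Then
$$\begin{aligned}
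(\partial_t-\beta^l\partial_l)h&=Nv-\kappa h+r_1,\\
(\partial_t-\beta^l\partial_l)v&=N\epsilon^2q^{lm}\partial_l\partial_mh-(3-\kappa)v-\mu_\kappa^2h+r_2,
\end{aligned} \tag{36}$$
with $\|r_1\|_1+\|r_2\|_0\le C\|z\|^2$.

The derivatives $h_J=\partial^Jh$ and $v_J=\partial^Jv$ obey the same equations, with remainders $r_{1J}$ and $r_{2J}$. The first remainder includes $[\partial^J,\beta^l]\partial_lh$ and $[\partial^J,N]v$. The second includes $[\partial^J,\beta^l]\partial_lv$ and $\epsilon^2[\partial^J,Nq^{lm}]\partial_l\partial_mh$. By (34),
$$\|r_{1J}\|_{L^2}+\epsilon\|\partial r_{1J}\|_{L^2}+\|r_{2J}\|_{L^2}\le C\|z\|^2,$$
since every factor that needs $s+1$ derivatives is accompanied by a power of $\epsilon$.

Consider the energy
$$\mathcal E=\sum_{|J|\le s}\int d^3x\,\big(|v_J|^2+\mu_\kappa^2|h_J|^2+\epsilon^2q^{lm}\partial_lh_J\cdot\partial_mh_J\big), \tag{37}$$
which is uniformly equivalent to $\|z\|^2$. In $\dot{\mathcal E}$, the two terms of highest order combine as
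$$2\epsilon^2\!\int q^{lm}\big[Nv_J\cdot\partial_l\partial_mh_J+\partial_l(Nv_J)\cdot\partial_mh_J\big]=-2\epsilon^2\!\int N(\partial_lq^{lm})\,v_J\cdot\partial_mh_J,$$
which is $O(\|z\|^3)$. The mass terms leave $2\mu_\kappa^2\int\Phi\,h_J\cdot v_J$, which is also cubic or higher.

After integration by parts, the transport terms and the time dependence of $q^{lm}$ contribute $\mathcal E$ times the suprema of $\partial\beta$ and $(\partial_t-\beta^l\partial_l)q$. Both suprema are $O(\|z\|)$. Using $\dot\epsilon=-\epsilon$, we obtain
$$\begin{aligned}\dot{\mathcal E}&\le-2\sum_{|J|\le s}\int d^3x\,\Big[(3-\kappa)|v_J|^2+\kappa\mu_\kappa^2|h_J|^2+(1+\kappa)\epsilon^2q^{lm}\partial_lh_J\cdot\partial_mh_J\Big]+C\mathcal E^{3/2}\\&\le-2\kappa\mathcal E+C\mathcal E^{3/2},\end{aligned} \tag{38}$$
where the last step uses $\kappa<3/2$.

If $\mathcal E(0)^{1/2}\le\kappa/C$, integration gives $\mathcal E(t)^{1/2}\le2e^{-\kappa t}\mathcal E(0)^{1/2}$. For small $\delta$ the solution thus never leaves the neighborhood required in step 1. It is global, and (32) follows with the help of (31).

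#### 4. Geodesic completeness

We follow the standard argument of [21]. Step 1 and Sec. V C, applied at level $s-1$, show that the multipliers are continuously differentiable in time.

Let $\tau$ be an affine parameter on a future-directed causal geodesic. Decompose its tangent as $\Omega\,n^\mu+\eta^\mu$, with $\Omega=N\,dt/d\tau$, $\eta$ spatial and $|\eta|\le\Omega$. The geodesic equation gives
$$\frac{d\Omega}{d\tau}=-\big(K_{ij}-\tfrac12\chi\gamma_{ij}\big)\eta^i\eta^j-\Omega\,\eta^i\mathcal D_i\ln N.$$
By (32) the extrinsic curvature is positive definite and $|\mathcal DN|\le Ce^{-t}$. Hence $d\Omega/dt\le Ce^{-t}\Omega$, and $\Omega$ is bounded.

Coordinate velocities are also bounded, so an inextendible geodesic reaches $t=\infty$. Then $\tau=\int N\,dt/\Omega$ diverges. This completes the proof.

### E. Summary of consistency conditions

The theorem requires only $\nu^2>0$ and $\mu^2>0$. For the potentials (3), these reduce to $\mu^2>2H^2$. For the model (22), they hold for all $m,H_c>0$.

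Neither sign can be reversed. If $\nu^2<0$, Eq. (30) shows that the Dirac matrix on de Sitter spacetime is singular at the physical wave number $|\nu|$. If $\mu^2<0$, the linearized equation
$$\ddot h+3\dot h+(\mu^2-\epsilon^2\Delta)h=0$$
has exponentially growing solutions. The same equation shows that gravitational waves are luminal at high frequency, and that $\kappa_*$ is the decay rate of the slowest linear mode.

## VI. Newtonian limit

Place a weak pressureless source of density $\delta\rho$ on the de Sitter background. It adds $\delta\rho$ to $E$ and $-\frac12N\delta\rho$ to $\mathcal A_Q$. For scalar perturbations $h_{ij}=2\zeta\delta_{ij}+2\partial_i\partial_j\psi$, the constraint $\Gamma^i=0$ gives $\Delta\psi=\zeta$, and hence $u=-4\zeta/3$. Equation (28) becomes
$$(\nu^2-\epsilon^2\Delta)\zeta=\tfrac12\delta\rho.$$

In the equation for $\Phi$ that follows from (30), the sources other than $\delta\rho$ are $u$ and the momentum potential of the matter, multiplied by background coefficients. Consider slowly moving sources, and physical wave numbers much larger than the background mass scales. To leading order,
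$$\epsilon^2\Delta\Phi=-\epsilon^2\Delta\zeta=\tfrac12\delta\rho. \tag{39}$$

The shift and $\psi$ enter the Bardeen potentials only through the shear, which the momentum constraint makes subleading in the same expansion. Both potentials therefore obey Poisson's equation with $G_N=1/8\pi$. There is no fifth force at this order, and the same constant multiplies $\rho$ in the Friedmann equation.

## VII. Summary and discussion

We have constructed a quasidilaton massive gravity with the global symmetry of [5] and two degrees of freedom instead of three. The count follows from inverting the Dirac matrix on a full neighborhood of the self-accelerating solution. On that solution, linear stability has been strengthened to global nonlinear stability, with every decay rate below the linear one. Newtonian gravity is recovered without Horndeski terms.

Two features make the proof possible. The constraints (9) lead to elliptic equations that give the multipliers exactly the regularity needed in (33). In addition, every scalar and vector perturbation is quadratic in the tensor modes, uniformly in the expansion of the universe.

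Like the MTMG, the theory has a preferred foliation and instantaneous constraints. The theorem covers small vacuum perturbations that decay at spatial infinity, while matter has been treated only on the background and in the Newtonian limit. Nonlinear stability with fluids, black hole solutions and a comparison of the model (22) with data remain open.

## Appendix A: Time derivatives of the constraints

For an invariant function of $\mathbb X=\sqrt{\gamma^{-1}\mathsf f}$, with $\mathsf f_{ij}=e^{2t}\delta_{ij}$, one has
$$\delta f=\tfrac12f^i{}_j\,(\mathsf f^{-1}\delta\mathsf f-\gamma^{-1}\delta\gamma)^j{}_i.$$
Taking $\delta=\hat\partial$ gives (14). Below we write $T=K^i{}_jK^j{}_i-K^2$, so that $R=T+2U-2E$, and we use $M_i=\mathcal D_j\Pi^j{}_i$.

The variation of the scalar curvature under (11) is
$$\hat\partial R=-2NR^{ij}K_{ij}+\lambda R+2\mathcal D^2\lambda+2\big(\Pi^{ij}\mathcal D_i\mathcal D_jN+2M^i\mathcal D_iN+N\mathcal D_iM^i\big).$$
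Contracting (12) with $\Pi^j{}_i$ gives
$$\begin{aligned}\Pi^j{}_i\,\hat\partial K^i{}_j={}&\Pi^{ij}\mathcal D_i\mathcal D_jN-NR^{ij}K_{ij}+NKR+\big(\tfrac32\lambda-NK\big)T\\&+K^i{}_jS^j{}_i-NKU+N\Pi^{ij}\mathcal D_i\Gamma_j.\end{aligned}$$
Inserting these in $\hat\partial E=\Pi^j{}_i\,\hat\partial K^i{}_j-\frac12\hat\partial R+U^i{}_j\Theta^j{}_i$ and eliminating $R$ gives the first line of (15).

Taking account of the variation of the connection,
$$\hat\partial M_i=\mathcal D_j(\hat\partial\Pi^j{}_i)+K^j{}_i\mathcal D_j\big(NK-\tfrac32\lambda\big)-K^{jl}\mathcal D_i(NK_{jl})+\tfrac12K\mathcal D_i\lambda.$$
By (12) and the contracted Bianchi identity,
$$\begin{aligned}\mathcal D_j(\hat\partial\Pi^j{}_i)={}&\tfrac12N\mathcal D_iR+R\,\mathcal D_iN-\mathcal D_j\big[\big(NK-\tfrac32\lambda\big)\Pi^j{}_i\big]+\mathcal D_jS^j{}_i-\mathcal D_i(NU)\\&+\mathcal D^j\big[N(\mathcal D_{(i}\Gamma_{j)}-\gamma_{ij}\mathcal D_k\Gamma^k)\big].\end{aligned}$$
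Eliminating $R$ gives the second line. The third line follows from the trace of (12) and $\hat\partial F=\frac13F'\Theta^i{}_i$.

Finally, regard $\Gamma^i$ as the vector built from the difference between the connection of $\gamma_{ij}$ and the flat one. With $L_{ij}=\hat\partial\gamma_{ij}$,
$$\hat\partial\Gamma^i=\gamma^{jk}\partial_j\partial_k\beta^i-L^{jk}\Gamma^i_{jk}+\mathcal D_jL^{ij}-\tfrac12\mathcal D^iL^j{}_j,$$
where the first term is the Lie derivative of the flat connection. Substituting (11), $\mathcal D_jK^{ij}=M^i+\mathcal D^iK$ and $K=Q+F$ gives the last line.

## Appendix B: Product estimates

For $r=0,1,2$, the Fourier weight $\varpi(\xi)=(1+\epsilon^2\xi^2)^{r/2}(1+\xi^2)^{s/2}$ obeys
$$\varpi(\xi+\xi')\le C\,[\varpi(\xi)+\varpi(\xi')]$$
uniformly in $\epsilon$. Young's inequality and $\|\hat f\|_{L^1}\le C\|f\|_{H^s}$ then give the first bound in (26).

In three dimensions $|\xi|^{-2}$ is locally integrable. Splitting into $|\xi|\le1$ and $|\xi|>1$, we find
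$$\|f_1\partial f_2\|_{Z_0}\le C\big(\|f_1\partial f_2\|_{L^1}+\|f_1\partial f_2\|_{H^{s-1}}\big)\le C\|f_1\|_{H^s}\|f_2\|_{H^s}.$$
The case $r=1$ follows from $\|f\|_{Z_1}^2=\|f\|_{Z_0}^2+\epsilon^2\|f\|^2_{H^s}$ and $\epsilon\|f_1\partial f_2\|_{H^s}\le C\|f_1\|_0\|f_2\|_1$.
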